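\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\newcommand{\bbG}{\mathbb{G}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\LN}{\mathcal{L}^{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\hg}[1]{|#1|_{\mathbb{G}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[A Direct Proof of $C^k$ Lusin Approximation on Carnot Groups]{A Direct Proof of the $C^k$ Lusin Approximation Theorem on Carnot Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Capolli, Pinamonti and Speight showed that a measurable function on a Carnot group admits a Lusin approximation by $C^k_{\bbG}$ functions exactly when it is $k$-approximately differentiable almost everywhere. We give a short proof which needs no Whitney extension theorem, and neither uniqueness nor measurability of approximate derivatives. The approximating function is an explicit series, built from polynomials that fit the given function on most of a ball. The same series yields their second theorem, on Lusin approximation by $\lip(k,\bbG)$ functions.
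\end{abstract}

\maketitle

\section{Introduction}

By Lusin's theorem, a measurable function on $\bbR^n$ can be made continuous by changing it on a set of arbitrarily small measure. It is natural to ask when the modified function can be taken of class $C^k$. The answer is that the original function must be approximately differentiable of order $k$ almost everywhere. This is due to Whitney \cite{Whi51} for $k=1$ and to Liu and Tai \cite{LT94} in general.

The question also makes sense in Carnot groups, where derivatives are taken along left invariant vector fields and counted with weights. For horizontal curves the answer depends on the group \cite{S16}, and at higher order approximate differentiability is no longer the right hypothesis \cite{CPS21}. For real-valued functions, Capolli, Pinamonti and Speight \cite{CPS23} showed that the Euclidean answer persists in every Carnot group. Our purpose is to give a simpler proof of their theorem, which we now state. The terminology is explained in Section \ref{background}.

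\begin{theorem}\label{thmA}
Suppose $\bbG$ is a Carnot group, $k\geq 0$ is an integer, and $f\colon D\to\bbR$ is a measurable function on a measurable set $D\subset\bbG$. These two conditions are equivalent:
\begin{enumerate}
\item At almost every point of $D$, $f$ is $k$-approximately differentiable.
\item For each $\varepsilon>0$, some $u\in C^k_{\bbG}(\bbG)$ satisfies $\LN\{x\in D: u(x)\neq f(x)\}<\varepsilon$.
\end{enumerate}
\end{theorem}

Our construction also gives the second theorem of \cite{CPS23}.

\begin{theorem}\label{thmB}
In the setting of Theorem \ref{thmA}, assume that $k\geq 1$ and $\LN(D)<\infty$. These two conditions are equivalent:
\begin{enumerate}
\item At almost every point of $D$, $f$ has an approximate $(k-1)$-Taylor polynomial.
\item For each $\varepsilon>0$, some $u\in\lip(k,\bbG)$ satisfies $\LN\{x\in D: u(x)\neq f(x)\}<\varepsilon$.
\end{enumerate}
\end{theorem}

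The proof in \cite{CPS23}, like that in \cite{LT94}, works with the field of approximate derivatives of $f$. One shows that this field is uniquely determined, that it is measurable (the longest step), and that it satisfies Whitney's compatibility conditions on a large closed set. One then applies the extension theorem of Vodop'yanov and Pupyshev \cite{PV06}. Domains of infinite measure require a further patching argument.

We never form this field. On each ball of a fixed covering at scale $3^{-n}$ we choose a polynomial that fits $f$ almost optimally on three quarters of the ball, and we join these polynomials into a smooth function $u_n$. Egorov's theorem, applied to a quantity that involves only the smooth functions $u_n$, gives a large set $F$. The required function is then
\[
u=u_0+\sum_{n=1}^{\infty}\chi_n(u_n-u_{n-1}),
\]
where the $\chi_n$ are nested cutoffs around $F$. The approximate derivative is used at one point at a time, as a competitor in the fitting problem, so its dependence on the point is irrelevant. Beyond the basic structure of Carnot groups, we quote only the theorems of Lebesgue and Egorov and, for the easy implication, Taylor's theorem.

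The ingredients have clear precedents. The functions $u_n$ are a higher order version of the discrete median convolutions of Heikkinen, Koskela and Tuominen \cite{HKT17}. Measuring smoothness by local polynomial approximation is the viewpoint of Brudnyi \cite{Bru71}, and Shvartsman \cite{Shv06} used near-best polynomials in place of Taylor polynomials to construct extensions. Lemma \ref{remez} is a Remez type inequality. It is close to the lemma of De Giorgi in \cite{Cam64}, whose Carnot version is used in \cite{CPS23}. Matching the scale to the distance from $F$ is the idea behind Whitney's construction \cite{Whi34}. For Sobolev functions on $\bbR^n$, Lusin approximation by a formula other than Whitney's appears in \cite{BHS02}. Our contribution is to combine these ideas so that the approximate derivatives drop out of the construction.

The paper is arranged as follows. Section \ref{background} fixes definitions and notation. Section \ref{estimates} contains two elementary estimates. In Section \ref{construction} we construct the functions $u_n$ and glue them together. Theorem \ref{thmA} is deduced in Section \ref{lusinCk} and Theorem \ref{thmB} in Section \ref{lusinLip}.

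\section{Background}\label{background}

The standard facts recalled here can be found in \cite{BLU07} and \cite[Chapter 1]{FS}.

\subsection{Carnot Groups}

A \emph{Carnot group} $\bbG$ is a connected, simply connected Lie group whose Lie algebra splits as $V_1\oplus\dots\oplus V_s$, where $[V_1,V_j]=V_{j+1}$ and $V_{s+1}=\{0\}$. Choose a basis $X_1,\dots,X_N$ of left invariant vector fields by listing bases of $V_1,\dots,V_s$ in turn, and put $d_i=j$ when $X_i\in V_j$. Exponential coordinates identify $\bbG$ with $\bbR^N$. Lebesgue measure $\LN$ is then a Haar measure, and the dilations $\delta_r(x)=(r^{d_1}x_1,\dots,r^{d_N}x_N)$ are automorphisms.

The \emph{Carnot--Carath\'eodory distance} $d(x,y)$ is the least length of a curve from $x$ to $y$ tangent to $V_1$, the chosen basis of $V_1$ being orthonormal. It is left invariant, is multiplied by $r$ under $\delta_r$, and has the same open sets and bounded sets as the Euclidean distance. Its open balls satisfy $\LN(B(x,r))=r^Q\LN(B(0,1))$, where $Q=\sum_i d_i$. So $\LN$ is doubling and Lebesgue's theorem applies: a measurable set has density one at almost all of its points, and a measurable function is approximately continuous almost everywhere.

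\subsection{Polynomials and Smooth Functions}

For a multi-index $J=(j_1,\dots,j_N)$, write $\hg{J}=\sum_i d_ij_i$ and $X^J=X_1^{j_1}\cdots X_N^{j_N}$. Let $\cP_k$ be the span of the monomials $x^J$ with $\hg{J}\leq k$. Given a smooth function $g$, a point $z$ and $r>0$, the function $\tilde g(y)=g(z\delta_ry)$ satisfies
\begin{equation}\label{scaling}
X^J\tilde g(y)=r^{\hg{J}}(X^Jg)(z\delta_ry).
\end{equation}
If $g\in\cP_k$ then $\tilde g\in\cP_k$. In particular, there is no need to specify the point at which a polynomial is centered. The Leibniz rule has its usual form $X^J(gh)=\sum_{K\leq J}\binom{J}{K}X^Kg\,X^{J-K}h$.

The space $C^k_{\bbG}(\bbG)$ consists of the functions $u$ whose derivatives $X^Ju$, $\hg{J}\leq k$, exist and are continuous. It is complete in the following sense.

\begin{lemma}\label{complete}
If $v_n\in C^\infty(\bbG)$ and $X^Jv_n$ converges locally uniformly whenever $\hg{J}\leq k$, then $u=\lim v_n$ lies in $C^k_{\bbG}(\bbG)$ and $X^Ju=\lim X^Jv_n$ for these $J$.
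\end{lemma}

\begin{proof}
Induct on $\hg{J}$. Write $X^J=X_iX^K$ and let $n\to\infty$ in
\[
X^Kv_n(y\exp(tX_i))-X^Kv_n(y)=\int_0^tX^Jv_n(y\exp(\tau X_i))\,\mathrm{d}\tau.\qedhere
\]
\end{proof}

For $u\in C^k_{\bbG}(\bbG)$, the \emph{Taylor polynomial} $T^k_xu$ is the unique element of $\cP_k$ with the same derivatives $X^J$ at $x$ as $u$, for $\hg{J}\leq k$. Taylor's theorem \cite[Theorem 1.42]{FS} gives
\begin{equation}\label{taylor}
u(y)-T^k_xu(y)=o(d(x,y)^k)\qquad\text{as }y\to x.
\end{equation}
For $k\geq1$, we say that $u\in\lip(k,\bbG)$ if $u\in C^{k-1}_{\bbG}(\bbG)$ and there is $M<\infty$ with
\begin{equation}\label{lip}
|X^Ju(x)|\leq M,\qquad |X^J(u-T^{k-1}_xu)(y)|\leq Md(x,y)^{k-\hg{J}}
\end{equation}
for all $x,y\in\bbG$ and $\hg{J}\leq k-1$.

\subsection{Approximate Derivatives and Approximate Taylor Polynomials}

Let $f\colon D\to\bbR$ be measurable and $x\in D$. For a polynomial $P$ and $t>0$, consider the condition
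\begin{equation}\label{approx}
\{y\in D: |f(y)-P(y)|\leq t\,d(x,y)^k\}\quad\text{has density one at }x.
\end{equation}

\begin{definition}
We call $f$ \emph{$k$-approximately differentiable at $x$} if some $P\in\cP_k$ satisfies \eqref{approx} for every $t>0$. For $k\geq 1$, we say that $f$ has an \emph{approximate $(k-1)$-Taylor polynomial at $x$} if some $P\in\cP_{k-1}$ satisfies \eqref{approx} for some $t>0$.
\end{definition}

These are the definitions of \cite{CPS23} with the approximate limits written out. In both cases the approximate limit of $f$ at $x$ is $P(x)$. Hence $P(x)=f(x)$ whenever $f$ is approximately continuous at $x$.

\section{Polynomials and Partitions of Unity in Carnot Groups}\label{estimates}

From now on $k$ is fixed, and $C$ denotes constants that depend only on $k$ and on $\bbG$ with its basis. For integers $n\geq0$ and smooth $g$, put
\[
r_n=3^{-n},\qquad [g]_n(y)=\max_{\hg{J}\leq k}r_n^{\hg{J}-k}|X^Jg(y)|.
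\]
Thus $[g]_0$ is the largest of the $|X^Jg|$, and
\begin{equation}\label{monotone}
[g]_n\leq[g]_{n+1}\leq3^k[g]_n.
\end{equation}

\begin{lemma}\label{remez}
Let $B$ be a ball of radius $r_n$, $P\in\cP_k$ and $t>0$. If $|P|\leq tr_n^k$ on at least half of $B$ (in measure), then $[P]_n\leq Ct$ on all of $B$.
\end{lemma}

\begin{proof}
By \eqref{scaling} and linearity, we may assume $n=0$, $B=B(0,1)$ and $t=1$. Give the finite dimensional space $\cP_k$ the norm $\|P\|=\sup_B[P]_0$. If the claim fails, there are $P_i$ satisfying the hypothesis with $\|P_i\|\to\infty$. A subsequence of $P_i/\|P_i\|$ converges uniformly on $B$ to a nonzero polynomial $P$. For every $\eta>0$ we then have $|P|\leq\eta$ on at least half of $B$. Letting $\eta\downarrow0$, we find that $P$ vanishes on a set of positive measure, which is impossible.
\end{proof}

\begin{lemma}\label{partition}
For each $n\geq 0$ there are a locally finite family $\cB_n$ of balls of radius $r_n$ and functions $\phi_B\in C_c^\infty(B)$, $B\in\cB_n$, such that $\sum_{B\in\cB_n}\phi_B=1$ and
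\begin{equation}\label{product}
\Big[\sum_{B\in\cB_n}\phi_Bg_B\Big]_n(y)\leq C\max_{y\in B\in\cB_n}[g_B]_n(y)
\end{equation}
for all $y\in\bbG$ and all smooth functions $g_B$.
\end{lemma}

\begin{proof}
Let $Z\subset\bbG$ be a maximal set with mutual distances at least $1/2$, and let $\cB_0=\{B(z,1):z\in Z\}$. The balls $B(z,1/4)$ are disjoint, so comparing volumes shows that a ball of radius $1$ meets at most $9^Q$ members of $\cB_0$. Choose $\psi\in C_c^\infty(B(0,1))$ with $\psi\geq0$ and $\psi=1$ on $B(0,1/2)$, and set
\[
\phi_{B(z,1)}(y)=\psi(z^{-1}y)\Big/\sum_{w\in Z}\psi(w^{-1}y).
\]
The denominator is at least $1$, because $Z$ is maximal. By left invariance, $|X^J\phi_B|\leq C$ for $\hg{J}\leq k$, so the Leibniz rule gives \eqref{product} for $n=0$. For other $n$, dilate the balls and the functions by $\delta_{r_n}$ and use \eqref{scaling}.
\end{proof}

\section{Smoothing and Gluing}\label{construction}

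In this section $f\colon D\to\bbR$ is any measurable function, extended by zero to $\bbG$.

\subsection{Smoothing}

For $B\in\cB_n$ and $t>0$, call $P\in\cP_k$ a \emph{$t$-fit on $B$} if
\[
|f-P|\leq tr_n^k\quad\text{on at least three quarters of }B.
\]
Let $t_B$ be the infimum of the $t$ for which a $t$-fit on $B$ exists. It is finite, since $P=0$ is a $t$-fit for large $t$. Choose a $(t_B+r_n)$-fit $P_B$ on $B$, and define
\[
u_n=\sum_{B\in\cB_n}\phi_BP_B\in C^\infty(\bbG).
\]
The distance from $u_n$ to a polynomial $P\in\cP_k$ near $x$ will be measured by
\[
e_n(x,P)=\sup_{B(x,3r_n)}[u_n-P]_n.
\]

\begin{proposition}\label{smoothing}
If $x\in D$, $P\in\cP_k$ and $t>0$ satisfy \eqref{approx}, then
\[
\limsup_{n\to\infty}e_n(x,P)\leq Ct.
\]
\end{proposition}

\begin{proof}
By \eqref{approx}, we have $|f-P|\leq5^ktr_n^k$ on $B(x,5r_n)$ outside a set of measure $o(r_n^Q)$. Every $B\in\cB_n$ that meets $B(x,3r_n)$ lies in $B(x,5r_n)$. So, once $n$ is large, $P$ is a $5^kt$-fit on every such $B$, and therefore $t_B\leq5^kt$. The sets on which $P$ and $P_B$ fit $f$ share at least half of $B$, and there
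\[
|P_B-P|\leq(2\cdot5^kt+r_n)r_n^k.
\]
Lemma \ref{remez} gives $[P_B-P]_n\leq C(t+r_n)$ on $B$. Since $u_n-P=\sum_{B}\phi_B(P_B-P)$, it follows from \eqref{product} that $e_n(x,P)\leq C(t+r_n)$.
\end{proof}

We now eliminate $P$ by comparing the functions $u_n$ with each other. Define
\[
\omega_m(x)=\sup\big\{[u_j-u_i]_i(y): m\leq i\leq j,\ y\in B(x,3r_j)\big\}\in[0,\infty].
\]
\emph{The function $\omega_m$ is Borel}, because each set $\{\omega_m>t\}$ is a union of open balls $B(y,3r_j)$. For $i\leq j$ we have $[u_j-u_i]_i\leq[u_j-P]_j+[u_i-P]_i$ by \eqref{monotone}. Hence, for every $x\in\bbG$ and $P\in\cP_k$,
\begin{equation}\label{compare}
\omega_m(x)\leq2\sup_{n\geq m}e_n(x,P),\qquad |u_n(x)-P(x)|\leq r_n^ke_n(x,P),
\end{equation}
the second inequality being immediate from the definition of $e_n$.

\subsection{Gluing}

Control of $\omega_m$ on a set $F$ gives information about $u_n$ only at distance of order $r_n$ from $F$. We therefore let $u_n$ replace $u_{n-1}$ only there.

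\begin{proposition}\label{gluing}
For every set $F\subset\bbG$ there are functions $v_n\in C^\infty(\bbG)$ such that $v_n=u_n$ on $F$ and
\begin{equation}\label{cauchy}
[v_n-v_m]_m(y)\leq C\sup_{F\cap B(y,1)}\omega_m\qquad\text{for all }y\in\bbG\text{ and }m\leq n.
\end{equation}
Here the supremum over the empty set is $0$.
\end{proposition}

\begin{proof}
Consider the decreasing open sets $U_n=\bigcup_{x\in F}B(x,r_n)$. For $n\geq1$, let $\chi_n$ be the sum of the $\phi_B$ over those $B\in\cB_n$ that meet $U_n$. Since $3r_n=r_{n-1}$, these balls lie in $U_{n-1}$. Together with \eqref{product}, this gives
\[
\chi_n=1\text{ on }U_n,\qquad\supp\chi_n\subset U_{n-1},\qquad[\chi_ng]_n\leq C[g]_n\text{ for smooth }g.
\]
Define
\[
v_n=u_0+\sum_{i=1}^n\chi_i(u_i-u_{i-1}).
\]
On $F$ all the $\chi_i$ equal $1$, so $v_n=u_n$ there.

Fix $m\leq n$ and $y\in\bbG$. If $y\notin U_m$, then $v_n=v_m$ near $y$. Otherwise let $l$ be the largest index in $\{m,\dots,n\}$ with $y\in U_l$. Near $y$ we have $\chi_i=1$ for $i\leq l$ and $\chi_i=0$ for $l+2\leq i\leq n$. The sum therefore telescopes near $y$:
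\[
v_n-v_m=(u_l-u_m)+\chi_{l+1}(u_{l+1}-u_l),
\]
where the last term is absent if $l=n$. Pick $x\in F$ with $d(x,y)<r_l=3r_{l+1}$. Then $x\in B(y,1)$, and \eqref{monotone} and the definition of $\omega_m$ yield
\[
[v_n-v_m]_m(y)\leq[u_l-u_m]_m(y)+C[u_{l+1}-u_l]_l(y)\leq C\omega_m(x).\qedhere
\]
\end{proof}

\section{Lusin Approximation by $C^k$ Functions}\label{lusinCk}

The two implications of Theorem \ref{thmA} are the next two lemmas.

\begin{lemma}\label{A1}
In Theorem \ref{thmA}, (1) implies (2).
\end{lemma}

\begin{proof}
Let $x\in D$ be a point where $f$ is approximately continuous and $k$-approximately differentiable, with polynomial $P$. Proposition \ref{smoothing} applies for every $t>0$, so $e_n(x,P)\to0$. By \eqref{compare} and $P(x)=f(x)$,
\begin{equation}\label{pointwise}
\omega_m(x)\to0\qquad\text{and}\qquad u_n(x)\to f(x).
\end{equation}
Thus \eqref{pointwise} holds almost everywhere in $D$.

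Fix $\varepsilon>0$. For each integer $j\geq1$, Egorov's theorem gives a measurable set $E_j$ with $\LN(E_j)<2^{-j}\varepsilon$ such that $\min(\omega_m,1)\to0$ uniformly on $(D\cap B(0,j))\setminus E_j$. Let $F$ be the set of points of $D\setminus\bigcup_jE_j$ at which \eqref{pointwise} holds. Then $\LN(D\setminus F)<\varepsilon$, and $\omega_m\to0$ uniformly on bounded subsets of $F$.

Take the functions $v_n$ given by Proposition \ref{gluing} for this $F$. Since $[\,\cdot\,]_0\leq[\,\cdot\,]_m$, estimate \eqref{cauchy} shows that $X^Jv_n$ is uniformly Cauchy on bounded sets whenever $\hg{J}\leq k$. By Lemma \ref{complete}, $u=\lim v_n$ belongs to $C^k_{\bbG}(\bbG)$. On $F$ we have $u=\lim u_n=f$.
\end{proof}

The converse is the usual density argument, as in \cite{CPS23}.

\begin{lemma}\label{A2}
In Theorem \ref{thmA}, (2) implies (1).
\end{lemma}

\begin{proof}
Given $\varepsilon>0$, take $u$ as in (2) and let $A=\{x\in D:u(x)=f(x)\}$. If $A$ has density one at $x\in A$, then \eqref{taylor} shows that $P=T^k_xu$ satisfies \eqref{approx} for every $t>0$. This applies to almost every $x\in A$. Hence the points of $D$ where $f$ is not $k$-approximately differentiable have outer measure less than $\varepsilon$, and $\varepsilon$ is arbitrary.
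\end{proof}

This completes the proof of Theorem \ref{thmA}.

\section{Lusin Approximation by $\lip(k,\bbG)$ Functions}\label{lusinLip}

For Theorem \ref{thmB} we use the same functions $u_n$. The difference is that $\omega_m$ is now only known to be finite.

\begin{lemma}\label{B1}
In Theorem \ref{thmB}, (1) implies (2).
\end{lemma}

\begin{proof}
For almost every $x\in D$, condition \eqref{approx} holds for some $t>0$ and some $P\in\cP_{k-1}\subset\cP_k$ with $P(x)=f(x)$. Each $e_n(x,P)$ is finite, so this sequence is bounded by Proposition \ref{smoothing}. As $k\geq1$, \eqref{compare} gives $\omega_0(x)<\infty$ and $u_n(x)\to f(x)$. Fix $\varepsilon>0$. Since $\LN(D)<\infty$, there is a bounded measurable $F\subset D$ with $\LN(D\setminus F)<\varepsilon$ on which $\omega_0$ is bounded and $u_n\to f$.

Take $v_n$ from Proposition \ref{gluing}, choose $\zeta\in C_c^\infty(\bbG)$ equal to $1$ on $F$, and put $w_n=\zeta v_n$. By \eqref{cauchy}, the inequality $\omega_m\leq\omega_0$ and the Leibniz rule, there is $L<\infty$ such that
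\[
|X^J(w_n-w_m)|\leq Lr_m^{k-\hg{J}}\quad\text{on }\bbG,\qquad\text{for }m\leq n\text{ and }\hg{J}\leq k.
\]
So $X^Jw_n$ converges uniformly for $\hg{J}\leq k-1$. By Lemma \ref{complete}, $u=\lim w_n$ lies in $C^{k-1}_{\bbG}(\bbG)$, and $u=f$ on $F$. Taking $m=0$, we also obtain $M<\infty$ with $|X^Jw_n|\leq M$ for all $n$ and all $\hg{J}\leq k$. This gives the first bound in \eqref{lip}.

For the second bound, fix $x$ and $n$ and let $g=w_n-T^{k-1}_xw_n$. We claim that
\begin{equation}\label{remainder}
|X^Jg(y)|\leq CMd(x,y)^{k-\hg{J}}\qquad\text{for }y\in\bbG\text{ and }\hg{J}\leq k.
\end{equation}
This holds for $\hg{J}=k$, since then $X^J$ annihilates $\cP_{k-1}$. Suppose $\hg{J}<k$, so that $X^Jg(x)=0$. For $X_i\in V_1$, commuting vector fields expresses $X_iX^J$ as a linear combination of the $X^K$ with $\hg{K}=\hg{J}+1$. Integrating along a shortest curve from $x$ to $y$ thus proves \eqref{remainder} by downward induction on $\hg{J}$. Finally, $T^{k-1}_xw_n\to T^{k-1}_xu$ in $\cP_{k-1}$, because the Taylor polynomial depends linearly on the derivatives at $x$. Letting $n\to\infty$ in \eqref{remainder} for $\hg{J}\leq k-1$ shows that $u\in\lip(k,\bbG)$.
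\end{proof}

\begin{lemma}\label{B2}
In Theorem \ref{thmB}, (2) implies (1).
\end{lemma}

\begin{proof}
Argue as in Lemma \ref{A2}, using the case $J=0$ of \eqref{lip} in place of \eqref{taylor}. At each density point $x\in A$ it gives \eqref{approx} with $P=T^{k-1}_xu$ and $t=M+1$.
\end{proof}

This completes the proof of Theorem \ref{thmB}.

\end{document}
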